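\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{An elementary lower bound on the dimension of the Rauzy gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rauzy gasket $R$ is the attractor of three projective maps of a triangle. Guti\'errez-Romo and Matheus proved that $\dimH(R)>1.19$ using thermodynamic formalism and a computer calculation. The later, sharper bounds rely on entropy methods for stationary measures.

We give a short proof by hand that $\dimH(R)\geq 3/2$. It uses only the number and spacing of Farey fractions and the mass distribution principle.
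\end{abstract}
\maketitle

\section{Introduction}

The Rauzy gasket parametrizes the letter frequencies of ternary episturmian words \cite{AS}, and it describes the exceptional directions in an instance of Novikov's problem on plane sections of periodic surfaces \cite{DD}.

To define it, let $\Delta=\{(x_1,x_2,x_3): x_j\geq 0,\ x_1+x_2+x_3=1\}$, and let $f_1,f_2,f_3\colon\Delta\to\Delta$ be the projective maps given by
\[
M_1=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
M_2=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\quad
M_3=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix}.
\]
Exactly one non-empty compact set $R\subseteq\Delta$ satisfies
\begin{equation}\label{e.R}
R=f_1(R)\cup f_2(R)\cup f_3(R)
\end{equation}
(see \cite{AS}), and this set is the \emph{Rauzy gasket}.

A conjecture of Novikov and Maltsev \cite{MN} predicted that $1<\dimH(R)<2$. The upper bound is due to Avila--Hubert--Skripchenko \cite{AHS}, and Pollicott--Sewell \cite{PS} later found an elementary proof of it. The lower bound is due to Guti\'errez-Romo--Matheus \cite{GM}. They obtained $\dimH(R)>1.19$ from a theorem of Cao--Pesin--Zhao \cite{CPZ} on non-conformal repellers, together with a computer search through $3^{13}-3$ compositions of the $f_j$.

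Since then, Jiao--Li--Pan--Xu \cite{LPX,JLPX} and, independently, Jurga \cite{J} have shown by entropy methods that $\dimH(R)$ equals an affinity exponent. This formula underlies the bound $\dimH(R)\geq 3/2$ of \cite{JLPX} and De Leo's computer-assisted estimate $1.6853<\dimH(R)<1.6854$ in \cite{DL}, where further history can be found.

The purpose of this note is to reach $3/2$ with none of these tools.

\begin{theorem}\label{t.A}
$\dimH(R)\geq 3/2$. In particular, $\dimH(R)>1.19$.
\end{theorem}

The idea is as follows. Along an edge of $\Delta$, the maps $f_1,f_2$ produce about $Q^2$ thin copies of $R$, of height about $Q^{-1}$ and width about $Q^{-2}$, arranged like the teeth of a comb. We iterate this construction, changing the edge at each step. Among the roughly $Q^{4n}$ pieces of generation $2n$, a set of diameter $Q^{-2n}$ can meet only about $Q^n$. It therefore has mass at most about $Q^{-3n}=(Q^{-2n})^{3/2}$.

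What is new here is the proof, not the bound. Passing to a finite, uniformly contracting subsystem is already the strategy of \cite{GM}. The exponent $3/2$, and the idea of obtaining it from a large reducible subsemigroup, come from \cite{JLPX}; see also \cite{LPX}. Invariant cones, which appear in condition (iii) below, are a standard device in non-conformal dimension theory; see for instance \cite{HL}.

\section{A lower bound on the Hausdorff dimension of the Rauzy gasket}

We first prove a dimension estimate for certain contractions of a thin rectangle, and then find such contractions among the maps preserving $R$.

\subsection{A general criterion}

We use the norm $|(\xi,\eta)|=\max\{|\xi|,|\eta|\}$ on $\mathbb{R}^2$. Call a vector $(\xi,\eta)$ \emph{axial} if $|\xi|\geq 8|\eta|$ or $|\eta|\geq 8|\xi|$. Fix an integer $Q\geq 300$ and put
\[
L=300\,Q,\qquad B=[2,3]\times[0,1/Q].
\]

\begin{proposition}\label{p.criterion}
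Let $\cF$ be a set of $N\geq 1$ real numbers, any two of which differ by at least $1/(4Q^2)$. Suppose that the maps $T_r\colon B\to B$, $r\in\cF$, satisfy the following for all $p,p'\in B$:
\begin{enumerate}
\item[(i)] the first coordinate of $T_r(p)$ lies in $[r,r+Q^{-2}]$;
\item[(ii)] $L^{-2}|p-p'|\leq|T_r(p)-T_r(p')|\leq\frac12|p-p'|$;
\item[(iii)] if $p-p'$ is axial, then $T_r(p)-T_r(p')$ is axial and has norm at least $L^{-1}|p-p'|$.
\end{enumerate}
Then every non-empty compact set $K\subseteq B$ with $T_r(K)\subseteq K$ for all $r\in\cF$ satisfies
\[
\dimH(K)\geq s:=\frac{\log N}{\log L}-\frac12.
\]
\end{proposition}

\begin{proof}
We may assume that $s>0$. For a word $w=r_1\dotsm r_k\in\cF^k$, write $T_w=T_{r_1}\circ\dotsb\circ T_{r_k}$. Let $n\geq0$, and let $U\subseteq B$ be a Borel set with $\diam U\leq L^{-2n}$. Call $w$ \emph{alive} if $T_w(B)$ meets $U$. Prefixes of alive words are alive. We claim that at most $L^n$ words of length $2n$ are alive.

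Let $w$ be alive of length $k$, and let $\ell$ be the diameter of the projection of $T_w^{-1}(U)\subseteq B$ to the first axis. If $wr$ is alive, then $T_r(B)$ meets $T_w^{-1}(U)$. By (i), this confines $r$ to an interval of length $\ell+Q^{-2}$. So $w$ has at most $5+4Q^2\ell$ alive extensions $wr$. We bound $\ell$ in two ways.

\begin{itemize}
\item If $k<n$, then (ii) gives $\ell\leq L^{2k}\diam U\leq L^{-2}\leq Q^{-2}$. There are at most $9$ alive extensions.
\item If $n\leq k<2n$, then $\ell\leq 8/Q$. Otherwise there are $p,p'\in T_w^{-1}(U)$ whose first coordinates differ by more than $8/Q$. Since $B$ has height $1/Q$, the vector $p-p'$ is axial. Applying (iii) $k$ times gives
\[
\diam U\geq|T_w(p)-T_w(p')|>L^{-k}\cdot 8/Q>L^{-2n},
\]
a contradiction. There are thus at most $5+32Q\leq 33Q$ alive extensions.
\end{itemize}
Hence at most $9^n(33Q)^n\leq L^n$ words of length $2n$ are alive, as claimed.

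Now fix $p_0\in K$ and choose $r_1,r_2,\dotsc$ independently and uniformly in $\cF$. By (ii), the points $T_{r_1\dotsm r_k}(p_0)\in K$ converge. Their limit lies in $K$ and in every $T_{r_1\dotsm r_k}(B)$. Let $\mu$ be its law. The limit can belong to $U$ only if $r_1\dotsm r_{2n}$ is alive, so
\[
\mu(U)\leq L^nN^{-2n}=(L^{-2n})^s\qquad\text{whenever }\diam U\leq L^{-2n}.
\]
Taking $n$ as large as possible (or letting $n\to\infty$ if $U$ is a point), we get $\mu(U)\leq L^{2s}(\diam U)^s$ for every Borel set $U\subseteq B$. By the mass distribution principle \cite[\S4.1]{F}, a set carrying a probability measure with $\mu(U)\leq C(\diam U)^s$ for all $U$ has Hausdorff dimension at least $s$.
\end{proof}

\subsection{Application to the Rauzy gasket}

Let $\sigma\colon\Delta\to\Delta$ exchange $x_2$ and $x_3$. It commutes with $f_1$ and conjugates $f_2$ to $f_3$, so $\sigma(R)=R$ by uniqueness in \eqref{e.R}. Moreover, $R$ contains the vertex $(0,1,0)$, which is the limit of every $f_2$-orbit.

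We identify $\Delta\setminus\{(1,0,0)\}$ with the region $\{(x,y):0\leq y\leq1,\ x\geq y\}$, which contains $B$, by setting
\[
x=\frac{x_1+x_3}{x_2+x_3},\qquad y=\frac{x_3}{x_2+x_3},
\qquad\text{that is,}\qquad [x_1:x_2:x_3]=[x-y:1-y:y].
\]
This change of coordinates is bi-Lipschitz on compact sets, so it preserves Hausdorff dimension. In the new coordinates,
\[
f_1(x,y)=(x+1,y),\quad f_2(x,y)=\Bigl(\frac{x}{x+1},\frac{y}{x+1}\Bigr),\quad \sigma(x,y)=(x+1-2y,1-y).
\]
The vertex $(0,1,0)$ becomes the origin. Thus $K=R\cap B$ contains $f_1^2(0,0)=(2,0)$, and is a non-empty compact set.

To a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with non-negative integer entries and determinant $1$, associate the map
\[
g_A(x,y)=\Bigl(\frac{ax+b}{cx+d},\frac{y}{cx+d}\Bigr).
\]
We have $g_{AA'}=g_A\circ g_{A'}$, and the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ give $f_1$ and $f_2$. Every such $A$ is a product of these two matrices: unless $A$ is the identity, one row dominates the other entrywise, and we subtract and repeat. Hence every $g_A$ maps $R$ into itself.

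Let $\cF$ be the set of reduced fractions $r=b/d\in[2,3)$ with $Q\leq d\leq 2Q$. Distinct elements of $\cF$ differ by at least $1/(4Q^2)$. The classical estimate $\sum_{d\leq Q}\varphi(d)\sim 3Q^2/\pi^2$ for Euler's function \cite[Theorem 330]{HW} gives
\begin{equation}\label{e.N}
N=\#\cF\sim 9Q^2/\pi^2\qquad(Q\to\infty).
\end{equation}
For $r=b/d\in\cF$, let $c$ be the integer in $[d,2d)$ with $bc\equiv-1\pmod d$. Put $a=(bc+1)/d$, so that $ad-bc=1$, and define
\[
T_r=g_A\circ\sigma,\qquad A=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem \ref{t.A}]
We check the hypotheses of Proposition \ref{p.criterion}. For $p\in B$, write $\sigma(p)=(u,v)$ and $D=cu+d$. Then $u\in[\frac52,4]$, $v\in[\frac56,1]$ and $d/c\in(\frac12,1]$. Therefore
\begin{equation}\label{e.bounds}
Q\leq D\leq 18Q,\qquad \frac16\leq\frac{cv}{D}=\frac{v}{u+d/c}\leq\frac13.
\end{equation}
Since $ad-bc=1$, we have
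\[
T_r(p)=\Bigl(r+\frac{u}{dD},\ \frac vD\Bigr),\qquad 0\leq\frac{u}{dD}\leq\frac1{cd}\leq\frac1{d^2}.
\]
This proves (i). As $2\leq r\leq 3-1/d$ and $0\leq v/D\leq1/Q$, it also shows that $T_r(B)\subseteq B$. Because $\sigma$ and $g_A$ map $R$ into itself, $T_r(K)\subseteq K$.

Take a second point $p'\in B$, with corresponding quantities $u',v',D'$. Write $\delta=p-p'=(\xi,\eta)$ and $m=cv'/D'$, so that $m\in[\frac16,\frac13]$ by \eqref{e.bounds}. We have $u-u'=\xi-2\eta$, $v-v'=-\eta$, and
\[
\frac{au+b}{D}-\frac{au'+b}{D'}=\frac{u-u'}{DD'},\qquad
\frac vD-\frac{v'}{D'}=\frac{(v-v')-m(u-u')}{D}.
\]
Consequently,
\begin{equation}\label{e.difference}
T_r(p)-T_r(p')=\Bigl(\frac{\alpha}{DD'},\,-\frac{\beta}{D}\Bigr),
\quad\text{where }\alpha=\xi-2\eta,\quad\beta=m\xi+(1-2m)\eta.
\end{equation}

Conversely, $\xi=(1-2m)\alpha+2\beta$ and $\eta=\beta-m\alpha$. Hence $\frac13|\delta|\leq|(\alpha,\beta)|\leq3|\delta|$. By \eqref{e.bounds} and \eqref{e.difference},
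\[
\frac{|\delta|}{3(18Q)^2}\leq|T_r(p)-T_r(p')|\leq\frac{3|\delta|}{Q},
\]
which implies (ii).

Suppose that $\delta$ is axial. Both coefficients $m$ and $1-2m$ of $\beta$ lie in $[\frac16,\frac23]$, so
\[
|\beta|\geq\frac16|\delta|-\frac23\cdot\frac{|\delta|}{8}=\frac{|\delta|}{12}.
\]
The second coordinate in \eqref{e.difference} thus has absolute value at least $|\delta|/(12D)\geq|\delta|/L$. Since $D'\geq300$, the first has absolute value at most $|\delta|/(100D)$, which is smaller by a factor of at least $8$. This proves (iii).

Proposition \ref{p.criterion} now gives, for every integer $Q\geq300$,
\[
\dimH(R)\geq\dimH(K)\geq\frac{\log N}{\log(300\,Q)}-\frac12.
\]
By \eqref{e.N}, the right-hand side tends to $3/2$ as $Q\to\infty$.
\end{proof}

\end{document}
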